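\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\ass}{\mathcal{A}ss}
\newcommand{\fk}{\mathbf{k}}
\newcommand{\alg}{\textup{\texttt{-alg}}}
\newcommand{\coalg}{\textup{\texttt{-coalg}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{summary*}{Summary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Model structures for coalgebras over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A twisting morphism from a conilpotent cooperad to an operad is expected to induce a model structure on coalgebras, with weak equivalences created by the cobar functor. Over an arbitrary commutative ring, and with respect to chain homotopy equivalence, we determine exactly which underlying graded cooperads and operads guarantee this for all differentials, curvatures, and twisting morphisms. Over a field the condition is that certain representations of the symmetric groups be projective. For coassociative coalgebras and for coalgebras over a bar construction, we also obtain a model structure created from quasi-isomorphisms over any ring. Examples show that $\Sigma$-splitness does not suffice in positive characteristic, and that projective cofibrations cannot be used over the integers.
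\end{abstract}
\maketitle

\section{Introduction}
Differential graded coalgebras have more than one sensible notion of weak equivalence, and each raises the question of whether it belongs to a model category structure.

One tradition asks that the cobar construction of a map be a quasi-isomorphism. It begins with Quillen~\cite{Q} and Hinich~\cite{H01} for cocommutative coalgebras and with Lef\`evre-Hasegawa~\cite{LH} for coassociative ones. Vallette~\cite{V} carried it to Koszul twisting morphisms of operads. Another tradition tests a map on underlying complexes, as in Getzler--Goerss~\cite{GG} and Aubry--Chataur~\cite{AC} over a field, and in Smith~\cite{S} and Hess--K\k{e}dziorek--Riehl--Shipley~\cite{HKRS} over rings.

Drummond-Cole and Hirsh joined the two. Their main theorem~\cite[Theorem~3.11]{DCH} starts from any twisting morphism $\alpha$ from a connected weight graded cooperad $\Cc$ to an augmented operad $\Pp$ over a field. It provides a model structure on $\Cc$-coalgebras created by the cobar functor $\Omega_\alpha$. In positive characteristic they assume that $\Omega\Cc$ and $\Pp$ are $\Sigma$-split. They also suggested that a commutative ring should serve as well as a field.

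Two later results enlarge the range of this theorem, both over a field. Le Grignou~\cite[Theorem~10]{LG} removed the weight grading and allowed curved cooperads. Le Grignou and Roca i Lucio~\cite[Theorem~6]{LR} treated the universal twisting morphism in any characteristic when $\Cc$ is \emph{quasi-planar}. This means that the underlying graded cooperad is planar and that the differential is planar up to a suitable filtration. Kelly~\cite{K} has bar-cobar equivalences in exact categories, but we know of no earlier model structure on $\Cc$-coalgebras over a general ring that is created by a nontrivial operadic cobar functor.

We prove the theorem over every commutative ring, with no hypothesis on the differentials. Our hypothesis on the underlying graded objects, which we call \emph{tameness}, is the weakest possible: it is necessary already when all differentials vanish. It holds over $\mathbb{Q}$-algebras and for planar cooperads, so we recover Le Grignou's theorem in characteristic zero and the quasi-planar theorem. Over a field, a cooperad is tame if and only if it and its coenveloping modules are projective over the symmetric groups.

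Two examples explain why the statement takes this form. First, in every positive characteristic there is a cooperad which satisfies the hypotheses of~\cite{DCH} and has none of the asserted model structures. So that theorem needs a different hypothesis in positive characteristic. Its characteristic zero case is unaffected. Second, the literal extension to the projective model structure on complexes fails over every ring that is not von Neumann regular. We therefore use chain homotopy equivalences, which over a field are the quasi-isomorphisms. For two basic families of twisting morphisms we can use quasi-isomorphisms over any ring, by passing to Cole's mixed cofibrations~\cite{C}. This gives a version of Lef\`evre-Hasegawa's theorem over the integers.

There are limits to what we prove. We do not know whether the quasi-isomorphism version holds for all Koszul twisting morphisms. For a non-tame cooperad with one particular nonzero differential, we offer only the test in Proposition~\ref{prop:test}. We treat only unbounded complexes, and we make no comparison with $\infty$-categorical coalgebras, for which see~\cite{PRY}.

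Several tools are borrowed. Factoring a map through a product with a cofree coalgebra goes back to~\cite{GG,AC} and is dual to Hinich's method for algebras~\cite{H97}. The interval argument in Proposition~\ref{prop:suff} is used in~\cite{HKRS}, and the pullback in Lemma~\ref{lem:pullback} comes from~\cite{H01,LH,V}. We obtain one of the two factorizations from a theorem of Garner--K\k{e}dziorek--Riehl~\cite{GKR}.

\section{Summary of results}
\begin{summary*}
Let $\Cc$ be a conilpotent graded cooperad and $\Pp$ a graded operad with split unit, over a commutative ring $R$. Consider the split injections of conilpotent $\Cc$-coalgebras, and the maps that $\Omega_\alpha$ takes to chain homotopy equivalences. These are the cofibrations and weak equivalences of a model structure, for every choice of differentials, curvature, and twisting morphism $\alpha$, if and only if $\Cc$ and $\Pp$ are tame.

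Tameness is automatic if $R$ contains $\mathbb{Q}$ or if the graded objects are planar. Over a field it is a projectivity condition.

Maps of operads induce left Bousfield localizations. When $\Pp$-algebras have their Hurewicz model structure, $\Omega_\alpha$ is a left Quillen functor, and it is a Quillen equivalence if $\alpha$ is Koszul. For coassociative coalgebras, and for coalgebras over the bar construction of a reduced admissible operad, there is also a Quillen equivalence with algebras up to quasi-isomorphism.
\end{summary*}

\section{Model category structures}
Let $R$ be a nonzero commutative ring. A \emph{homotopy equivalence} is a map which is a chain homotopy equivalence of underlying complexes. A \emph{split injection} or \emph{split surjection} is a map which splits as a map of graded modules. These three classes form the Hurewicz model structure on complexes, which is the usual one if $R$ is a field. For a graded module $V$, let $D(V)=V\oplus sV$ with differential $\delta(sv)=v$. Every contractible complex has this form.

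We follow~\cite{LV} for operads and use the Koszul sign rule. For an $\Ss$-module $M$ we write $M\circ V=\bigoplus_{n\ge0}M(n)\otimes_{\Ss_n}V^{\otimes n}$. The map $1\circ(f;\xi)$ applies $\xi$ to one entry and $f$ to the others, summed over the entries. We assume that the unit $R\to\Pp(1)$ of each operad is a split injection. This is automatic for augmented operads, and for nonzero operads over a field. A cooperad $\Cc=I\oplus\bar\Cc$ is a coaugmented comonoid for $\circ$, with counit $\varepsilon$. It is \emph{planar} if it is the symmetrization of a nonsymmetric cooperad.

For a graded $\Cc$-coalgebra $X$, let $\bar\Delta:X\to\bar\Cc\circ X$ be the reduced structure map. Put $F_0X=0$, and let $F_{n+1}X$ be the preimage under $\bar\Delta$ of the image of $\bar\Cc\circ F_nX$. We call $X$ \emph{conilpotent} if $X=\bigcup F_nX$. We call $\Cc$ conilpotent if every cofree coalgebra $\Cc\circ V$ is. This holds if $\Cc$ has a connected weight grading and, over a field, if $\Cc$ is conilpotent in the sense of~\cite{LV}. All cooperads and coalgebras below are conilpotent. Over a field the condition on $X$ is automatic, since $X$ embeds in $\Cc\circ X$ and Schur functors preserve intersections of subspaces.

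For a map $\varphi$ of $\Ss$-modules with source $\Cc$, write $\varphi_X=(\varphi\circ1)\Delta_X$. We allow curvature, as in~\cite{HM,LG}. A \emph{dg structure} on $\Cc$ consists of a coderivation $d_\Cc$ of degree $-1$ vanishing on $I$, and a map $\theta:\Cc\to I$ of degree $-2$, such that
\[\theta d_\Cc=0,\qquad d_\Cc^2=(\theta\circ1-1\circ(\varepsilon;\theta))\Delta.\]
An object of $\Cc\coalg$ is a graded coalgebra $X$ with a map $d$ of degree $-1$ such that $\Delta d=(d_\Cc\circ1+1\circ(1;d))\Delta$ and $d^2=\theta_X$.

A \emph{twisting morphism} to a dg operad $\Pp$ is a map $\alpha:\Cc\to\Pp$ of degree $-1$, vanishing on $I$, with $\partial\alpha+\alpha\star\alpha=\theta$. Equivalently it is a map of operads $\Omega\Cc\to\Pp$. We write $\iota$ for the one given by the identity of $\Omega\Cc$. There is an adjunction $\Omega_\alpha:\Cc\coalg\rightleftarrows\Pp\alg:B_\alpha$. The algebra $\Omega_\alpha X$ is $\Pp\circ X$, with differential $d_X-\alpha_X$ on generators. The coalgebra $B_\alpha A$ is $\Cc\circ A$, with differential determined by $\varepsilon d=d_A\varepsilon+\gamma_A(\alpha\circ1)$. The \emph{augmented case} is the case where $\theta=0$, the operad $\Pp$ is augmented, and $\alpha$ lands in the augmentation ideal.

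\begin{defi}
An \emph{$\alpha$-equivalence} is a map $f$ in $\Cc\coalg$ such that $\Omega_\alpha f$ is a homotopy equivalence. The \emph{$\alpha$-model structure}, if it exists, has these as its weak equivalences and the split injections as its cofibrations.
\end{defi}
Over a field these are the classes considered in~\cite{DCH}.

\begin{defi}
Give all graded objects the zero differential.
\begin{itemize}
\item A graded operad $\Pp$ is \emph{tame} if $\Pp\circ(W\oplus D(V))\to\Pp\circ W$ is a homotopy equivalence for all graded modules $V$ and $W$.
\item A graded cooperad $\Cc$ is \emph{tame} if the projection from the product of coalgebras $X\times(\Cc\circ D(V))$ to $X$ is a homotopy equivalence for all graded coalgebras $X$ and graded modules $V$.
\end{itemize}
A dg operad or cooperad is tame if its underlying graded object is.
\end{defi}

Regard a graded coalgebra $X$ as an $\Ss$-module in arity zero. Its \emph{coenveloping module} $\Cc_X$ (compare~\cite{AC}) is the equalizer of two maps of $\Ss$-modules
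\begin{equation}\label{eq:coenv}
\Cc\circ(X\oplus I)\rightrightarrows\Cc\circ(\Cc\circ X\oplus I).
\end{equation}
The first is induced by $\Delta_X$. The second is $\Delta_\Cc\circ1$ followed by the map induced by the projection $\Cc\circ(X\oplus I)\to\Cc\circ X\oplus I$.

\begin{thm}\label{thm:main}
Let $\Cc$ be a conilpotent graded cooperad and $\Pp$ a graded operad over $R$. The following are equivalent.
\begin{enumerate}
\item The $\alpha$-model structure exists for all dg structures on $\Cc$ and $\Pp$ and all twisting morphisms $\alpha$.
\item It exists when the differentials, the curvature, and $\alpha$ are zero.
\item Both $\Cc$ and $\Pp$ are tame.
\end{enumerate}
If $R$ is a field, they are also equivalent to the following.
\begin{enumerate}
\item[(4)] For all $n$ and all graded coalgebras $X$, the $R[\Ss_n]$-modules $\Pp(n)$, $\Cc(n)$, and $\Cc_X(n)$ are projective.
\end{enumerate}
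Over any $R$, the conditions hold if $\mathbb{Q}\subset R$. They also hold if $\Cc$ is planar and each $\Pp(n)$ is a summand of a graded module of the form $M\otimes R[\Ss_n]$.
\end{thm}
We prove this in Section~\ref{sec:proof}, and the remaining statements of this section in Section~\ref{sec:compare}.

Call a dg operad $\Pp$ \emph{admissible} if $A\to A\sqcup(\Pp\circ D(V))$ is a homotopy equivalence for all $\Pp$-algebras $A$ and all $V$. By~\cite[Corollary~2.7]{GKR}, this is equivalent to the existence of the \emph{Hurewicz model structure} on $\Pp\alg$, whose weak equivalences and fibrations are the homotopy equivalences and split surjections. Every $\Sigma$-split operad is admissible~\cite[Proposition~6.2.1]{HKRS}. Call $\alpha$ \emph{Koszul} if each $\Omega\Cc(n)\to\Pp(n)$ is an $\Ss_n$-equivariant homotopy equivalence. Over a field of characteristic zero this just means a quasi-isomorphism.

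\begin{thm}\label{thm:quillen}
Let $\alpha:\Cc\to\Pp$ be a twisting morphism, with $\Cc$ tame and $\Pp$ either tame or admissible.
\begin{enumerate}
\item The $\alpha$-model structure exists. If $f:\Pp\to\Pp'$ is a map to another such operad, the $f\alpha$-model structure is a left Bousfield localization of it. If $g:\Cc'\to\Cc$ is a map of tame dg cooperads, pushforward is a left Quillen functor from the $\alpha g$-model structure to the $\alpha$-model structure.
\item If $\Pp$ is admissible, then $\Omega_\alpha$ is a left Quillen functor and creates the cofibrations.
\item The operad $\Omega\Cc$ is tame and admissible, and $\Omega_\iota$ is a Quillen equivalence.
\item If $\Pp$ is admissible, then $\Omega_\alpha$ is a Quillen equivalence if and only if restriction along $\Omega\Cc\to\Pp$ is fully faithful on homotopy categories of algebras. This holds if $\alpha$ is Koszul, and then the $\alpha$- and $\iota$-model structures agree.
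\end{enumerate}
\end{thm}

For cooperads with zero differential, such as the Koszul duals of quadratic operads, existence does not depend on the twisting morphism.

\begin{cor}\label{cor:all}
In the augmented case, suppose that $d_\Cc=0$ and that $\Pp$ is tame or admissible. Then the $\alpha$-model structure exists if and only if $\Cc$ is tame.
\end{cor}

If $\Pp$ is admissible, then $\Pp\alg$ also has Hinich's model structure, given by quasi-isomorphisms and surjections~\cite[2.2.1]{H97}. By~\cite[Theorem~2.1]{C} it therefore has a \emph{mixed model structure}, whose weak equivalences are the quasi-isomorphisms and whose fibrations are the split surjections. The identity is a Quillen equivalence between these two.

\begin{thm}\label{thm:mixed}
Over any commutative ring, let $\alpha:\Cc\to\Pp$ be one of the following:
\begin{enumerate}
\item[(a)] the universal twisting morphism $B\Pp\to\Pp$, where $\Pp$ is an admissible augmented operad with $\Pp(0)=0$;
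\item[(b)] the Koszul twisting morphism from the coassociative cooperad $\ass^c$ to the desuspension of $\ass$.
\end{enumerate}
Then $\Cc\coalg$ has a model structure whose weak equivalences and cofibrations are created by $\Omega_\alpha$ from the mixed model structure on $\Pp\alg$. For this structure $\Omega_\alpha$ is a Quillen equivalence.
\end{thm}

\section{Examples}
We first describe cooperads to which Theorem~\ref{thm:main} newly applies, and then give the two counterexamples.

\subsection{Tame cooperads}
Over any ring, $\ass^c$ is tame. So is the bar construction of a reduced augmented operad whose augmentation ideal has the graded form $M(n)\otimes R[\Ss_n]$ in each arity, because it is planar as a graded cooperad.

Over a field $\fk$ of characteristic $p$, any cooperad vanishing in arities at least $p$ is tame by condition~(4), planar or not. The cocommutative cooperad is not tame, so in the augmented case Corollary~\ref{cor:all} rules out its $\alpha$-model structures.

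For $p=2$, put an acyclic, noncontractible complex $T$ of free $\fk[\Ss_2]$-modules in arity two, and let $\Cc=I\oplus T$. This cooperad is tame. It is not quasi-planar, since a quasi-planar filtration would make $T$ cofibrant and hence contractible.

\subsection{$\Sigma$-splitness does not suffice}
\begin{example}\label{ex:split}
Let $\fk$ be a field of characteristic $p$. Define a dg operad $\Oo$, concentrated in arities $1$ and $p+1$, as follows. The space $\Oo(1)$ has basis $1,t,t'$, and $\Oo(p+1)$ is the free $\fk[\Ss_{p+1}]$-module on $m,m',n,n'$. Put
\[dt'=t,\quad dm'=m,\quad dn'=n,\qquad |t'|=|m'|=1,\quad |n|=2.\]
Let $\mathsf N$ be the sum of the $p!$ permutations fixing the first input. The only nonzero partial composite of two of these six generators is
\[m'\circ_1t'=n\mathsf N.\]
All triple composites vanish, and so does every term in the Leibniz rule, so $\Oo$ is a dg operad. It has a connected weight grading, with $n,n'$ in weight two and the other generators in weight one. Let $\Cc$ be its linear dual.

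We claim that $\Omega\Cc$ is $\Sigma$-split. The complex $s^{-1}\bar\Cc$ has the form $U\oplus dU$, where $U$ is a weight graded free $\Ss$-module. The identity of $U$ extends to a map from the free dg operad on $U\oplus dU$ to $\Omega\Cc$. This map preserves weight and is the identity on indecomposables, so it is an isomorphism. Its source is the symmetrization of a nonsymmetric dg operad, and is therefore $\Sigma$-split~\cite[4.2.5]{H97}.

Now let $X=\fk$ be the trivial coalgebra, let $D=D(\fk)$, and put $E=D^*$. Dualizing~\eqref{eq:coenv} gives
\[\Cc_X(p)^*=\Oo(p+1)/\bigl(\Oo(p+1)\circ_1\bar\Oo(1)\bigr)=\Oo(p+1)/\fk\,n\mathsf N.\]
By formula~\eqref{eq:product} below, the kernel of $X\times(\Cc\circ D)\to X$ has a summand dual to
\[\Cc_X(p)^*\otimes_{\Ss_p}E^{\otimes p}=\bigl(\Oo(p+1)\otimes_{\Ss_p}E^{\otimes p}\bigr)\big/\bigl(n\otimes\mathsf NE^{\otimes p}\bigr).\]
The numerator is acyclic, because $\Oo(p+1)$ is equivariantly contractible. The denominator is isomorphic to $\mathsf NE^{\otimes p}$, which is one-dimensional. Indeed, $E$ has one even and one odd basis vector. The norm $\mathsf N$ kills the monomials with no odd factor and those with at least two, and it takes all the others to the same nonzero element.

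Thus $X\times(\Cc\circ D)\to X$ is not a quasi-isomorphism, although it has the right lifting property for all injections. So injections and quasi-isomorphisms do not define a model structure on $\Cc\coalg$. By Proposition~\ref{prop:test}(3), no twisting morphism to a $\Sigma$-split augmented operad, as in~\cite{DCH}, has an $\alpha$-model structure. The cooperad $\Cc$ is also $\Sigma$-cofibrant, so that condition does not suffice either.
\end{example}

\subsection{Projective cofibrations cannot be used}
\begin{example}
Suppose that $R$ is not von Neumann regular, so that some $r\in R$ has $r\notin(r^2)$. Let $\Oo$ be the nonsymmetric operad in degree zero with $\Oo(1)$ free on $1,t$, with $\Oo(2)$ free on $\mu,\mu_1,\mu_2,\nu$, and with no other components. Its only nonzero composites of non-unit basis elements are
\[\mu\circ_it=\mu_i,\qquad\mu_1\circ_2t=\mu_2\circ_1t=r\nu.\]
The dual cooperad $\Cc$ is planar and has a connected weight grading. A $\Cc$-coalgebra $Z$ has operations $t:Z\to Z$ and $\mu,\nu:Z\to Z\otimes Z$ with $(t\otimes t)\mu=r\nu$.

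Let $Y$ be the free $R/(r)$-module on $a$ and $b$, with $t=\mu=0$, $\nu a=0$, and $\nu b=a\otimes a$. Suppose that a coalgebra map $f:Z\to Y$ hits $b$, say $f(z)=b$, and that $Z$ is degreewise projective. Lift the $a$-coordinate of $f$ to $\lambda:Z\to R$. Then $\lambda t\equiv0$ and $(\lambda\otimes\lambda)\nu z\equiv1$ modulo $r$. But
\[r\,(\lambda\otimes\lambda)\nu z=(\lambda t\otimes\lambda t)\mu z\in(r^2),\]
which forces $r\in(r^2)$. Hence $Y$ receives no quasi-isomorphism from a degreewise projective coalgebra. So the forgetful functor does not create a model structure on $\Cc\coalg$ from the projective one on complexes.
\end{example}
For a Noetherian ring, then, the projective version holds for all planar cooperads only if the ring is a finite product of fields. In that case it coincides with the Hurewicz version.

\section{Proof of the main theorem}\label{sec:proof}
Over a ring, products of coalgebras are hard to compute. We handle them through their universal property alone. The product of $X$ with a cofree coalgebra acquires a weight grading, and the differentials of $\Cc$, $\Pp$, and $X$ then become a locally nilpotent perturbation.

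\subsection{Products and weights}
\begin{lemma}
The categories of graded and of dg conilpotent coalgebras are locally presentable, and their colimits are formed in graded modules.
\end{lemma}
\begin{proof}
Coalgebras over the accessible comonad $\Cc\circ-$, with or without a differential, are obtained from graded modules by inserters and equifiers of accessible functors. Each $F_n$ preserves filtered colimits, and the conilpotent objects form the inverter of $\bigcup F_nX\to X$. These constructions preserve accessibility~\cite[Theorem~5.1.6]{MP}. Since morphisms preserve $F_n$, a colimit of conilpotent coalgebras formed in graded modules is conilpotent. A cocomplete accessible category is locally presentable.
\end{proof}

Let $\partial$ be a homogeneous coderivation of $\Cc$ vanishing on $I$, possibly zero. A \emph{$\partial$-coderivation} along a map $f:Z\to Y$ of graded coalgebras is a linear map $\xi$ of the same degree with $\Delta\xi=(\partial\circ f+1\circ(f;\xi))\Delta$. The formula
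\[\Delta(uz)=(\partial\circ1+1\circ(1;u))\Delta z\]
makes $Z\oplus uZ$ a conilpotent coalgebra, where $|u|=|\partial|$. Pairs $(f,\xi)$ are the same as coalgebra maps $Z\oplus uZ\to Y$. So coderivations into a limit are compatible families of coderivations, and those into $\Cc\circ W$ are linear maps to $W$.

The definition of a dg structure says that $\theta_Y$ is a $d_\Cc^2$-coderivation of any graded coalgebra $Y$, and that it commutes with every $d_\Cc$-coderivation. Thus the identities $d^2=\theta_Y$ and $df=fd$ compare two coderivations, and can be checked on projections. In particular, limits in $\Cc\coalg$ are formed in graded coalgebras.

For a product $Y=X\times(\Cc\circ W)$ of graded coalgebras, write $\rho:Y\to X$ and $\pi:Y\to W$ for the projections.

\begin{lemma}\label{lem:weight}
Any $\mathbb N$-grading of $W$ extends to an $\mathbb N$-grading of the coalgebra $Y$, called weight, such that $\rho$ and $\pi$ are homogeneous when $X$ and $\Cc$ have weight zero. A $\partial$-coderivation of $Y$ has weight $w$ if its two projections do, provided that $w=0$ or $\partial=0$.
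\end{lemma}
\begin{proof}
Let $G$ be the cocommutative coalgebra with basis $t_0,t_1,\dots$ and $\Delta t_n=\sum t_i\otimes t_{n-i}$. Then $G\otimes Y$ is a conilpotent $\Cc$-coalgebra. Map it to $X$ using the counit of $G$, and to $W$ by sending $t_n\otimes y$ to the weight $n$ part of $\pi y$. The resulting coalgebra map $G\otimes Y\to Y$ gives operators $t_n$ on $Y$ with
\[\Delta t_n=\sum_r\ \sum_{i_1+\dots+i_r=n}(1\otimes t_{i_1}\otimes\dots\otimes t_{i_r})\Delta.\]
Comparing the projections of two coalgebra maps $G\otimes G\otimes Y\to Y$ shows that the $t_n$ are orthogonal idempotents.

We show by induction on $k$ that each $y\in F_kY$ has $t_ny=0$ for large $n$. By the inductive hypothesis and the displayed formula, $\bar\Delta t_ny=0$ for large $n$. Also $\rho t_ny=0$ and $\pi t_ny=0$ for large $n$. Then $t_ny$ defines a map from a trivial coalgebra of rank one whose projections vanish, so $t_ny=0$.

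Now $\sum t_n$ is a coalgebra map with the same projections as the identity, so it is the identity. For the last claim, the weight $w$ component of the given coderivation is a $\partial$-coderivation with the same projections.
\end{proof}

\begin{lemma}\label{lem:factor}
For $X$ in $\Cc\coalg$ and a graded module $V$, the graded coalgebra $X\times(\Cc\circ D(V))$ underlies an object $X\langle V\rangle$ of $\Cc\coalg$ with the following properties.
\begin{enumerate}
\item Maps $Z\to X\langle V\rangle$ correspond to pairs of a map $Z\to X$ in $\Cc\coalg$ and a map of graded modules $Z\to V$.
\item Give $V$ weight one and $sV$ weight zero. Then $d=\delta+d_0+d_{-1}$, with summands of weights $1$, $0$, and $-1$. The summand $\delta$ is the differential that appears in the definition of tameness.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the graded product $Y$, and write $\pi=(\pi_0,s\pi_1)$. Let $d_0$ be a $d_\Cc$-coderivation and let $\delta$ and $d_{-1}$ be $0$-coderivations, specified by
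\[\pi_0\delta=\pi_1,\qquad\rho d_0=d_X\rho,\qquad\pi_1d_{-1}=\pi_0\theta_Y,\]
with all other projections zero. Lemma~\ref{lem:weight} gives their weights. Their sum $d$ satisfies $\rho d^2=\rho\theta_Y$, $\pi_0d^2=\pi_1d=\pi_0\theta_Y$, and $\pi_1d^2=\pi_0\theta_Yd=\pi_1\theta_Y$. Hence $d^2=\theta_Y$.

A dg map $f:Z\to Y$ has $\pi_1f=\pi_0fd$. Conversely, if a map $f$ of graded coalgebras satisfies this and $\rho f$ is a dg map, then all three projections of $df-fd$ vanish. This proves~(1).
\end{proof}

By (1), the map $\rho:X\langle V\rangle\to X$ has a section $\sigma$, and it has the right lifting property for split injections. Also, any map $Z\to X$ factors as a split injection $Z\to X\langle Z\rangle$ followed by $\rho$. So the split injections and the retracts of the maps $\rho$ form a weak factorization system.

\begin{lemma}\label{lem:perturb}
A complex $(M,d)$ is contractible in each of the following cases.
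\begin{enumerate}
\item There is a map $h$ of degree one such that $dh+hd-1$ is locally nilpotent.
\item It has an $\mathbb N$-grading in which $d=\delta+d'$, where $\delta$ has weight one, $d'$ does not raise weight, and $(M,\delta)$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $dh+hd$ is a null-homotopic automorphism. In (2), let $h$ be the weight $-1$ component of a contraction for $\delta$. Then $dh+hd-1=d'h+hd'$ lowers weight, and (1) applies.
\end{proof}

\subsection{The two factorizations}
\begin{lemma}\label{lem:lift}
A map $j:X\to Y$ in $\Cc\coalg$ is a split injection if and only if $\Omega_\alpha j$ has the left lifting property for all split surjections of $\Pp$-algebras with contractible kernel.
\end{lemma}
\begin{proof}
Let $j$ be a split injection. Consider a lifting problem against $A\to A'$, whose kernel $K$ has a contraction $h$ with $h^2=0$. Choose a graded map $\tau:Y\to A$ which solves the problem on generators. Let $H$ be the graded module of linear maps $Y\to K$ vanishing on $X$, and put $\partial\xi=d\xi-(-1)^{|\xi|}\xi d$.

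For $\xi\in H_0$, extend $\tau+\xi$ to a map of graded algebras $f_\xi:\Pp\circ Y\to A$. We need the derivation $\Phi=df_\xi-f_\xi d$ to vanish. Its restriction to $Y$ is
\[E=\partial\xi+w_\xi,\qquad\text{where }w_\xi=\partial\tau+f_\xi\alpha_Y.\]
Both $E$ and $w_\xi$ lie in $H$. The restriction of $w_\xi$ to $F_{n+1}Y$ depends only on the restriction of $\xi$ to $F_nY$. So the iterates of $\xi\mapsto-hw_\xi$ stabilize on each $F_nY$, and there is a fixed point $\xi$.

For this $\xi$ we have $E=w_\xi-\partial(hw_\xi)=h\partial w_\xi$. Since $h\partial^2\xi=-h\xi d^2=0$, it follows that $E=h\partial E$. On the other hand, $d\Phi+\Phi d=0$ gives $\partial E=\Phi\alpha_Y$, and this vanishes on $F_{n+1}Y$ if $E$ vanishes on $F_nY$. By induction $E=0$.

Conversely, let $\Lambda=R\oplus Ru$ be the commutative dg algebra with $du=1$ and $u^2=0$. The $\Pp$-algebra $\Omega_\alpha X\otimes\Lambda$ is contractible, so the split injection $\Omega_\alpha X\to\Omega_\alpha X\otimes\Lambda$ extends along $\Omega_\alpha j$. Hence $\Pp\circ j$ is a split injection. So are its summands $\Pp(1)\otimes j$ and $j$.
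\end{proof}

Let $\Ll$ be the class of retracts of the maps $A\to A\sqcup(\Pp\circ D(V))$ in $\Pp\alg$. Any map $A\to A'$ factors functorially as
\[A\to A\sqcup(\Pp\circ D(s^{-1}A'))\to A'.\]
This makes $\Ll$ and the split surjections an accessible weak factorization system. Induction along a map of operads preserves $\Ll$, because restriction preserves split surjections.

Theorem~2.6 of~\cite{GKR} says that an accessible weak factorization system can be left-lifted along any left adjoint between locally presentable categories. Thus $\Omega_\alpha^{-1}\Ll$ is the left class of a weak factorization system on $\Cc\coalg$. Call the right class $\mathcal F$.

\begin{prop}\label{prop:test}
Suppose that $\Pp$ is tame or admissible.
\begin{enumerate}
\item The split injections that are $\alpha$-equivalences are exactly the maps in $\Omega_\alpha^{-1}\Ll$.
\item The $\alpha$-model structure exists if and only if every $\rho:X\langle V\rangle\to X$ is an $\alpha$-equivalence.
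\item In the augmented case, if it exists, then every $\rho$ is a homotopy equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
First, each map $i:\Omega_\alpha X\to\Omega_\alpha X\sqcup(\Pp\circ D(V))$ is a homotopy equivalence. For admissible $\Pp$ this is the definition. For tame $\Pp$, the target is $\Pp\circ(X\oplus D(V))$. Give $V$ weight one and everything else weight zero, and apply Lemma~\ref{lem:perturb}(2) to the kernel of the retraction of $i$.

If $\Omega_\alpha j\in\Ll$, then $\Omega_\alpha j$ is a retract of such a map $i$, so $j$ is an $\alpha$-equivalence. It is a split injection by Lemma~\ref{lem:lift}. Conversely, let $j$ be a split injection and an $\alpha$-equivalence. Factor $\Omega_\alpha j=pi$ with $p$ a split surjection. Then $p$ is a homotopy equivalence, so its kernel is contractible. By Lemma~\ref{lem:lift}, $\Omega_\alpha j$ is a retract of $i$. This proves (1).

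If the model structure exists, then $\rho$ is a trivial fibration. Conversely, suppose that every $\rho$ is an $\alpha$-equivalence. Then the retracts of the maps $\rho$ are $\alpha$-equivalences in $\mathcal F$. Any $\alpha$-equivalence in $\mathcal F$ is such a retract: factor it as a split injection followed by some $\rho$, and apply (1) to the first factor. So our two weak factorization systems form a model structure. This proves (2).

In (3), the section $\sigma$ is a trivial cofibration, so $\Omega_\alpha\sigma\in\Ll$. Induction along the augmentation takes $\Omega_\alpha\sigma$ to the chain map $\sigma$, which is therefore a homotopy equivalence.
\end{proof}

\subsection{Recognizing tameness}
\begin{prop}\label{prop:suff}
A graded cooperad $\Cc$ is tame if $\mathbb Q\subset R$ or if $\Cc$ is planar. A graded operad $\Pp$ is tame if each $\Pp(n)$ is a summand of some $M\otimes R[\Ss_n]$, as is always the case when $\mathbb Q\subset R$.
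\end{prop}
\begin{proof}
The functor $M\otimes(-)^{\otimes n}$ preserves homotopy equivalences, which gives the claim about $\Pp$. For $\Cc$, take zero dg structures and let $Y=X\langle V\rangle$.

Suppose that $\mathbb Q\subset R$. Apply Lemma~\ref{lem:weight} with all of $D(V)$ in weight one. Comparing projections gives $t_0=\sigma\rho$, so $\ker\rho$ is the part of positive weight. Let $h$ contract $D(V)$, and let $H$ be the $0$-coderivation with $\rho H=0$ and $\pi H=h\pi$. Then $\delta H+H\delta=\sum nt_n$, because both sides are coderivations with the same projections. This operator is invertible on $\ker\rho$, so $\ker\rho$ is contractible.

Suppose that $\Cc$ is planar. Let $J$ be the coassociative coalgebra of normalized chains on the $1$-simplex, with vertices $v_0,v_1$. Then $J\otimes Y$ is a dg $\Cc$-coalgebra. Map it to $X$ by the counit and $\rho$. Map it to $V$ by $\pi_0$ on $v_1\otimes Y$ and by zero on the other two summands. By Lemma~\ref{lem:factor}(1) we get a map $J\otimes Y\to Y$, which is a chain homotopy from $\sigma\rho$ to the identity.
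\end{proof}

\begin{lemma}\label{lem:proj}
Let $\fk$ be a field and $M$ a graded $\fk[\Ss_n]$-module. Let $F(W)$ be either the invariants or the coinvariants of $M\otimes W^{\otimes n}$. Then $M$ is projective if and only if $F(W\oplus D(V))\to F(W)$ is a quasi-isomorphism for all graded vector spaces $V$ and $W$.
\end{lemma}
\begin{proof}
If $M$ is projective, the two choices of $F$ agree and preserve homotopy equivalences. For the converse we use only finite-dimensional $V$ and $W$. We may assume that $M$ lies in one degree and, by dualizing, that $F$ is the functor of invariants.

Let $\Ss_\lambda=\Ss_{\lambda_1}\times\dots\times\Ss_{\lambda_j}$ be a Young subgroup. Let $\chi$ be a character which is trivial or the sign on each factor. We claim that $H^b(\Ss_\lambda;M\otimes\chi)=0$ for $b>0$, and use descending induction on $j$. The case $j=n$ is clear, so assume that $m=\lambda_1\ge2$.

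Take $V$ one-dimensional and $W=L_2\oplus\dots\oplus L_j$ a sum of graded lines. The summand of $F(W\oplus D(V))$ of multidegree $\lambda$ is acyclic. It consists of the $\Ss_\lambda$-invariants of the exact complex
\[M\otimes D(V)^{\otimes m}\otimes L_2^{\otimes\lambda_2}\otimes\dots\otimes L_j^{\otimes\lambda_j}=(K^0\to K^1\to\dots\to K^m).\]
Choose the parities of the lines so that $K^0=M\otimes\chi$. Then $K^m=M\otimes\chi'$ for another such character. For $0<a<m$, the module $K^a$ is induced from a module of the same kind over a Young subgroup with $j+1$ factors. By induction it has no higher cohomology.

The spectral sequence $E_1^{a,b}=H^b(\Ss_\lambda;K^a)$ converges to zero, and its row $b=0$ is exact. Hence $H^b(\Ss_\lambda;M\otimes\chi)$ vanishes for $0<b<m$, and it embeds in $H^{b-m+1}(\Ss_\lambda;M\otimes\chi')$ for $b\ge m$. Induction on $b$ proves the claim.

Consider the finite-dimensional modules $N$ with $\operatorname{Ext}^b(N,M)=0$ for large $b$. This class has the two-out-of-three property in short exact sequences, and by the claim it contains the Young permutation modules $M^\lambda$. Each $M^\lambda$ has a filtration whose factors are the Specht module $S^\lambda$, once, and Specht modules $S^\mu$ with $\mu$ strictly dominating $\lambda$~\cite[\S17]{J}. Similarly each simple module $D^\lambda$ occurs once in $S^\lambda$, and the other composition factors have strictly dominating labels~\cite[\S12]{J}. By induction the class contains all simple modules. So $M$ has finite injective dimension. Since $\fk[\Ss_n]$ is self-injective, $M$ is projective.
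\end{proof}

\begin{prop}\label{prop:field}
Over a field, $\Pp$ is tame if and only if every $\Pp(n)$ is projective. Likewise $\Cc$ is tame if and only if every $\Cc(n)$ and every $\Cc_X(n)$ is projective.
\end{prop}
\begin{proof}
The first claim is Lemma~\ref{lem:proj}. If $\Cc$ is tame, take $X=\Cc\circ W$ in the definition. The same lemma shows that every $\Cc(n)$ is projective, so we may assume this.

Evaluating~\eqref{eq:coenv} on $W$ gives two maps of cofree coalgebras
\[\Cc\circ(X\oplus W)\rightrightarrows\Cc\circ(\Cc\circ X\oplus W).\]
Their equalizer is $X\times(\Cc\circ W)$, by its universal property. They have a common retraction induced by $\varepsilon$, so their linear equalizer is an intersection of subspaces. This is preserved by $\Cc\circ-$, and so it is also the equalizer in coalgebras. The $\Ss$-modules in~\eqref{eq:coenv} are projective, so the norm identifies coinvariants with invariants. We obtain
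\begin{equation}\label{eq:product}
X\times(\Cc\circ W)=\bigoplus_{n\ge0}\bigl(\Cc_X(n)\otimes W^{\otimes n}\bigr)^{\Ss_n},
\end{equation}
compatibly with any differentials on $\Cc$, $X$, and $W$.

If every $\Cc_X(n)$ is projective, this shows that $\Cc$ is tame. Conversely, apply tameness to the coalgebra $X\times(\Cc\circ W)$, whose product with $\Cc\circ D(V)$ is $X\times(\Cc\circ(W\oplus D(V)))$. Then~\eqref{eq:product} and Lemma~\ref{lem:proj} show that every $\Cc_X(n)$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (3), and fix dg structures and $\alpha$. We check the condition of Proposition~\ref{prop:test}(2). The map $\Omega_\alpha\rho$ is a split surjection; let $M$ be its kernel. The weights of Lemma~\ref{lem:factor} induce an $\mathbb N$-grading on $M$. The differential of $M$ is $1\circ(1;\delta)$ plus terms which do not raise weight, namely those coming from $d_\Pp$, $d_0$, $d_{-1}$, and $\alpha$.

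Since $\Cc$ is tame, $(X\langle V\rangle,\delta)$ is the direct sum of $(X,0)$ and the contractible complex $\ker\rho$. Since $\Pp$ is tame, $M$ is then contractible for $1\circ(1;\delta)$. By Lemma~\ref{lem:perturb}(2), $M$ is contractible. This proves (1), which clearly implies (2).

Assume (2). Then $\rho$ is a trivial fibration, so $\Pp\circ\rho$ is a homotopy equivalence for every graded $X$. So are its summands $\Pp(1)\otimes\rho$ and $\rho$, and thus $\Cc$ is tame. For $X=\Cc\circ W$, the chain map $W\oplus D(V)\to W$ is a retract of $\rho$. Applying $\Pp\circ-$ shows that $\Pp$ is tame.

The remaining claims are Propositions~\ref{prop:suff} and~\ref{prop:field}.
\end{proof}

\section{Proofs of the comparison theorems}\label{sec:compare}
We will use two devices. First, for an $\Ss$-module $M$, write $M^+(W;E)$ for the kernel of $M\circ(W\oplus E)\to M\circ W$. Second, define the \emph{rank} of a pure tensor with entries in $F_{k_1}X,\dots,F_{k_r}X$ to be the natural sum of the ordinals $\omega^{k_i}$. Replacing an entry by finitely many entries of lower filtration lowers the rank. By transfinite induction, an operator which takes each pure tensor to a finite sum of pure tensors of lower rank is locally nilpotent.

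\subsection{Quillen equivalences}
\begin{lemma}\label{lem:cobaradm}
If $\Cc$ is tame, then $\Omega\Cc$ is tame and admissible.
\end{lemma}
\begin{proof}
As a graded operad, $\Omega\Cc$ is free on $M=s^{-1}\bar\Cc$. Tameness for cofree coalgebras shows that $M^+(W;E)$ is contractible if $E$ is, where $M$ and $W$ have zero differential.

For an algebra $A$, the graded module underlying $A\sqcup(\Omega\Cc\circ D(V))$ is $A\oplus\bigcup E_k$, where
\[E_0=0,\qquad E_{k+1}=D(V)\oplus M^+(A;E_k).\]
Use only the differential $\delta$ induced by $D(V)$. By induction each $E_k$ is contractible and is a direct summand of the complex $E_{k+1}$. So $\bigcup E_k$ is contractible for $\delta$. Taking $A$ free gives tameness. The rest of the differential preserves the number of entries from $V$, so Lemma~\ref{lem:perturb}(2) gives admissibility.
\end{proof}

\begin{lemma}\label{lem:unit}
For every $X$ in $\Cc\coalg$, the unit $\eta:X\to B_\iota\Omega_\iota X$ satisfies $\Omega_\iota\eta\in\Ll$.
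\end{lemma}
\begin{proof}
Put $A=\Omega_\iota X$ and $U=\bar\Cc\circ A$. The map $\mu=\gamma_A(\iota\circ1):U\to A$ is injective. Decomposing trees at the root gives $A=X\oplus\mu U$, and so $B_\iota A=X\oplus\mu U\oplus U$. Let
\[\Phi:\Omega_\iota X\sqcup\bigl(\Omega\Cc\circ(U\oplus dU)\bigr)\to\Omega_\iota B_\iota A\]
be the dg map given by $\Omega_\iota\eta$ and the inclusion of $U$, where $U\oplus dU$ is the free complex on $U$. It suffices to show that $\Phi$ is an isomorphism.

Identify $dU$ with $\mu U$. Then $\Phi$ is an endomorphism of the free graded algebra on $A\oplus U$ which fixes $U$. For $x\in X$ and $u\in U$ it is given by
\[\Phi(x)=x+\bar\Delta x,\qquad\Phi(\mu u)=\mu u+u'-(\iota\circ1)\Delta u,\]
where $\bar\Delta x$ and $u'$ lie in $U$. If $u=c\otimes a_1\otimes\dots\otimes a_r$, then the last term involves only elements of $U$ and the $a_i$. These $a_i$ are trees with fewer vertices than $\mu u$.

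So for a tree $a\in A$, the difference $\Phi(a)-a$ lies in the subalgebra generated by $U$ and the trees with fewer vertices. By induction on $k$, the map $\Phi$ is an automorphism of the subalgebra generated by $U$ and the trees with at most $k$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quillen}]
By Lemma~\ref{lem:cobaradm} and Theorem~\ref{thm:main}, the $\iota$-model structure exists. Thus $\Omega_\iota\sigma\in\Ll$ for each section $\sigma:X\to X\langle V\rangle$. Induction along $\Omega\Cc\to\Pp$ gives $\Omega_\alpha\sigma\in\Ll$, and Proposition~\ref{prop:test} gives the $\alpha$-model structure. In the same way, trivial cofibrations for $\alpha$ are trivial cofibrations for $f\alpha$. The cofibrations agree and all objects are cofibrant, so this is a left Bousfield localization. Pushforward along $g$ preserves colimits and split injections, and its composite with $\Omega_\alpha$ is $\Omega_{\alpha g}$. This proves (1), and (2) is Lemma~\ref{lem:lift}.

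Now $\Omega_\alpha$ creates weak equivalences, all coalgebras are cofibrant, and all algebras are fibrant. So for admissible $\Pp$, it is a Quillen equivalence exactly when every counit $e:\Omega_\alpha B_\alpha A\to A$ is a homotopy equivalence.

Take $\alpha=\iota$. By Lemma~\ref{lem:unit} and the triangle identity, $B_\iota e$ is a weak equivalence between fibrant coalgebras. The trivial coalgebra functor is left Quillen from the Hurewicz structure on complexes, because its composite with $\Omega_\iota$ is the free algebra functor. Its right adjoint $\ker\bar\Delta$ therefore takes $B_\iota e$ to a homotopy equivalence. It takes $B_\iota e$ to $e$, so this proves (3).

For general $\alpha$ we have $B_\alpha A=B_\iota A$. The algebra $\Omega_\alpha B_\alpha A$ is induced from $\Omega_\iota B_\iota A$, which by (3) is a cofibrant replacement of $A$ as an $\Omega\Cc$-algebra. So $e$ is the derived counit of induction and restriction. This gives the first claim of (4).

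Finally let $\alpha$ be Koszul, and let $h$ be an equivariant contraction of the cone $N$ of $\Omega\Cc\to\Pp$. The cone of $\Omega_\iota X\to\Omega_\alpha X$ is $N\circ X$. Its differential is the sum of the internal differentials and a term $d_2$ which applies $-\iota_X$ to one entry. The commutator of this differential with $h\circ1$ is $1+[d_2,h\circ1]$, and the last term lowers rank. By Lemma~\ref{lem:perturb}(1), $\Omega_\iota X\to\Omega_\alpha X$ is a homotopy equivalence. So the two model structures agree. Taking $X=B_\alpha A$ and using (3) shows that $e$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
One direction is Theorem~\ref{thm:quillen}(1). The other is Proposition~\ref{prop:test}(3), applied to coalgebras with zero differential.
\end{proof}

\subsection{Quasi-isomorphisms}
Let $\alpha$ be as in Theorem~\ref{thm:mixed}, and write $\Omega$ and $B$ for its cobar and bar functors.

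\begin{lemma}\label{lem:pullback}
Let $p:A\to\Omega Y$ be a split surjection of algebras, and put $Z=BA\times_{B\Omega Y}Y$. The map $e:\Omega Z\to A$ adjoint to $Z\to BA$ is a split surjection with contractible kernel.
\end{lemma}
\begin{proof}
Let $K=\ker p$, and choose a graded splitting $A=\Omega Y\oplus K$. As a graded coalgebra, $Z=Y\times(\Cc\circ K)$. The restriction of $e$ to $Z$ is $(\rho,\pi)$, and $e$ maps the graded submodule $N=\Pp\circ Y\oplus K$ of $\Omega Z$ isomorphically onto $A$.

We will find a graded decomposition $\Omega Z=N\oplus U\oplus U'$ such that $e(U)=0$ and the component $U\to U'$ of $d$ is an isomorphism. Then $\Omega Z=N\oplus U\oplus dU$ and $\ker e=U\oplus dU$, as required.

In case (a), put $M=s\bar\Pp$, so that $\Cc=I\oplus M\circ\Cc$. A conilpotent graded coalgebra $X$ is the same as a map $\Delta_1:X\to M\circ X$ whose associated filtration is exhaustive. Indeed, the equation $\Delta=1+(1\circ\Delta)\Delta_1$ has a unique solution by iteration along the filtration. Let $E=\bigcup E_k$, where $E_0=0$ and $E_{k+1}=K\oplus M^+(Y;E_k)$. Then
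\[Z=Y\oplus E=Y\oplus K\oplus M^+(Y;E),\]
where $\Delta_1$ is given on $Y$, is zero on $K$, and is the inclusion on the last summand. To check the universal property, take a coalgebra map $f$ to $Y$ and a linear map $\phi$ to $K$. The component in $E$ must solve $g=\phi+M^+(f;g)\Delta_1$, and this again has a unique solution.

Now take $U=M^+(Y;E)\subset Z$ and $U'=\bar\Pp^+(Y;E)\subset\Omega Z$. The projections $\rho$ and $\pi$ vanish on $U$, and the component $U\to U'$ of $d$ is desuspension, up to sign.

In case (b), $Z$ is dual in form to a free product of algebras. It is spanned by nonempty words in letters from $Y$ and $K$, with no two $Y$-letters adjacent. Its coproduct cuts a word either between two letters or inside a $Y$-letter, using the coproduct of $Y$. A coderivation is determined by its projections, so the differential of $Z$ has two kinds of terms. One applies $d_Y$ to a $Y$-letter. The other replaces a segment of the word, whose ends may lie inside $Y$-letters, by its image under $\pi d:Z\to K$.

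The algebra $\Omega Z$ is spanned by words with bars in some of the gaps, where adjacent $Y$-letters must be separated by a bar. The submodule $N$ is spanned by the words with no $K$-letter and the words consisting of a single $K$-letter. In any other word, mark the gap before the first $K$-letter, or the gap after it if that letter begins the word. Let $U$ and $U'$ be spanned by the words without and with a bar in the marked gap. Then $e(U)=0$, since $\rho$ and $\pi$ vanish on words of length at least two.

Define rank as before, with each $K$-letter contributing $1$. Every term of $d$ lowers rank, except those which apply $d_Y$ or $d_K$ to one letter and those which put a bar in an existing gap. These exceptional terms preserve $U$, apart from the one which puts a bar in the marked gap. That term is a rank-preserving isomorphism $b:U\to U'$. So the component $U\to U'$ of $d$ is $b(1+n)$ with $n$ locally nilpotent, and it is an isomorphism.
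\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Take the cofibrations and weak equivalences of the statement, and take $\mathcal F$ as the class of fibrations. The mixed trivial cofibrations are the maps in $\Ll$. So the trivial cofibrations of coalgebras are $\Omega^{-1}\Ll$, and they form a weak factorization system with $\mathcal F$.

Given $f:X\to Y$, factor $\Omega f$ as a mixed cofibration $i:\Omega X\to A$ followed by a mixed trivial fibration $p$. With $Z$ and $e$ as in Lemma~\ref{lem:pullback}, we get $f=qj$, where $j:X\to Z$ and $q:Z\to Y$ satisfy $e\,\Omega j=i$ and $\Omega q=pe$. Thus $q$ is a weak equivalence. It is a pullback of $Bp$, so it has the right lifting property for all cofibrations, and in particular it lies in $\mathcal F$.

We show that $j$ is a cofibration. The map $i$ is a Hurewicz cofibration, and hence a split injection by the argument with $\Lambda$ in Lemma~\ref{lem:lift}. So $\Omega j$ and $j$ are split injections, and $\Omega j$ is a Hurewicz cofibration by that lemma. Lifting $i$ against $e$ gives a section $s$ of $e$ with $si=\Omega j$. Factor the homotopy equivalence $s$ as $s''s'$, with $s'\in\Ll$ and $s''$ a Hurewicz trivial fibration. Then $\Omega j$ lifts against $s''$, so it is a retract of the mixed cofibration $s'i$.

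If $f$ is a weak equivalence in $\mathcal F$, then $j$ is a trivial cofibration. So $f$ is a retract of $q$ and lifts against all cofibrations. This completes the model category axioms.

Finally, Lemma~\ref{lem:pullback} with $Y=0$ shows that every counit $\Omega BA\to A$ is a homotopy equivalence. Since $\Omega$ creates weak equivalences and cofibrations, it is a Quillen equivalence.
\end{proof}

\end{document}
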